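\documentclass[a4paper,10pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[top=20truemm,bottom=20truemm,left=20truemm,right=20truemm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\dl}{\langle}
\newcommand{\dr}{\rangle}
\title[Navier--Stokes variational inequalities without elliptic regularity]{Navier--Stokes type variational inequalities without elliptic regularity: maximal $L^p$-regularity and critical data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study parabolic variational inequalities that combine a convex functional $\varphi$ with a nonlinearity of Navier--Stokes type. Kashiwabara recently obtained local strong solutions with maximal $L^2$-regularity, assuming that the stationary Stokes inequality has $H^2$-type regularity. We prove existence and uniqueness for every proper lower-semicontinuous convex $\varphi$, under a single trilinear estimate and without elliptic regularity, compactness, or cancelation. The solution has time-weighted maximal $L^p$-regularity, and we characterize the admissible initial data. For the three-dimensional convection term the result covers $4/3\le p<\infty$ and data down to the Fujita--Kato regularity. Counterexamples show that both thresholds are optimal in the abstract setting. As a special case, the maximal $L^2$-regularity theorem of Brezis for convex gradient flows extends to all $1<p<\infty$.
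\end{abstract}
\maketitle

\section{Introduction}
Let $V\subset H=H'\subset V'$ be real separable Hilbert spaces with continuous and dense embeddings. We write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and norm of $H$, and $\dl\cdot,\cdot\dr$ for the duality. We fix a symmetric, bounded, coercive bilinear form $a$ on $V$, with associated operator $A:V\to V'$, and take $\|v\|:=a(v,v)^{1/2}$ as the norm of $V$.

Let $\varphi:V\to(-\infty,+\infty]$ be proper, convex, and lower-semicontinuous. Let $N:V\to V'$ be a nonlinear map, the model being $N(u)=B(u,u)$ with $B(u,v)=(u\cdot\nabla)v$. Given $f$ and $u^0$, we look for $u$ such that $u(0)=u^0$ and, for a.e.\ $t$,
\begin{equation}\label{VI}
(u',v-u)+a(u,v-u)+\dl N(u),v-u\dr+\varphi(v)-\varphi(u)\ge(f,v-u)\qquad\forall v\in V.
\end{equation}

The two-dimensional theory goes back to \cite{Bre72}. In three dimensions, strong solutions for particular functionals were constructed from smooth compatible data: see \cite{Kim87} for Bingham fluids (also \cite{Kat93}) and \cite{Kas13} for boundary conditions of friction type. The abstract theory of \^Otani \cite{Ota82} treats perturbations of subdifferentials that take values in $H$, under a compactness assumption and in the $L^2$-in-time setting. It admits initial data in the interpolation classes of D.~Br\'ezis \cite{DBre}, and for the Navier--Stokes equations it reaches the exponent of Fujita and Kato \cite{FK64}.

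The closest result to ours is due to Kashiwabara \cite[Theorem 2.1]{Kas26}. For $f\in L^2(0,T;H)$ and $u^0\in D(\varphi)$ he obtains a unique local solution in $H^1(0,T_*;H)\cap L^\infty(0,T_*;V)\cap L^2(0,T_*;W)$, without the cancelation $\dl B(u,v),v\dr=0$. Here $W$ plays the role of $H^2$. His argument rests on five hypotheses (H1)--(H5), recalled below, the last of which is $W$-regularity of the stationary Stokes inequality. This hypothesis, or a substitute that puts $N(u)$ in $H$, is a serious restriction. It fails in general on Lipschitz domains and for mixed boundary conditions, even if $\varphi=0$. For Bingham fluids it has been verified under the perfect slip condition \cite{FuKa}, and we know of no proof under the no-slip condition.

We solve \eqref{VI}
\begin{enumerate}
\item[1)] for arbitrary $\varphi$, with no elliptic regularity and no compactness;
\item[2)] in maximal $L^p$-regularity classes with power weights, for the optimal range of $p$;
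\item[3)] under a necessary and sufficient condition on $u^0$, down to the critical regularity.
\end{enumerate}
For semilinear and quasilinear equations, 2) and 3) are the subject of the theory of critical spaces \cite{PSW18}, from which we take the weighted classes. That theory starts from linear maximal $L^p$-regularity, which in Hilbert spaces is due to de~Simon \cite{dS64}. For subdifferentials, the corresponding theorem of H.~Brezis \cite[Th\'eor\`eme 3.6]{Bre73} concerns $p=2$ (see also \cite{AH20}), and we are not aware of an earlier version for $p\ne2$ with a nonzero force. Time regularity for variational inequalities with $V'$-valued forces was studied by Savar\'e \cite{Sav96}.

Our main tool is a Caccioppoli inequality for $u'$ in $L^p$. To prove it we differentiate in time the functional $\int|\eta(t,\tau)|^p\,d\tau$, where $\eta(t,\tau)$ is a Yosida approximation with parameter $\tau$ evaluated at $u(t)$. The term $N(u)$ is averaged in time over the same length $\tau$ and included in the resolvent, so it never has to belong to $H$.

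Section \ref{s:main} contains the results and Section \ref{s:ex} the examples. Section \ref{s:stat} deals with stationary problems and Section \ref{s:apr} with \emph{a priori} estimates. The main theorem is proved in Section \ref{s:proof}, its consequences in Section \ref{s:cons}, and its optimality in Section \ref{s:sharp}.

\section{Main results}\label{s:main}
Our only hypothesis is the following.

\smallskip
\textbf{(N)} There are $\beta\in(0,1)$ and $C_N>0$ such that, for all $u,v,w\in V$,
\[
|\dl N(u)-N(v),w\dr|\le C_N(1+\|u\|+\|v\|)\,\|u-v\|\,|w|^\beta\|w\|^{1-\beta},\qquad |\dl N(0),w\dr|\le C_N|w|^\beta\|w\|^{1-\beta}.
\]
It holds for $N(u)=B(u,u)$ if $B$ is bilinear and
\begin{equation}\label{B}
|\dl B(u,v),w\dr|\le C\|u\|\,\|v\|\,|w|^\beta\|w\|^{1-\beta}\qquad\forall u,v,w\in V.
\end{equation}
We associate with $\beta$ the exponents
\[
s_c:=\frac{1-\beta}2,\qquad p_c:=\frac2{1+\beta},\qquad q:=\frac2\beta,\qquad\text{so that}\quad\frac1{p_c}=1-s_c=\frac12+\frac1q.
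\]
For the three-dimensional convection term, \eqref{B} holds with $\beta=1/2$ because $|(u\cdot\nabla v,w)|\le\|u\|_{L^6}\|\nabla v\|_{L^2}\|w\|_{L^3}$. Then $s_c=1/4$, $p_c=4/3$, and $q=4$. In two dimensions any $\beta<1$ is allowed.

For comparison we recall the setting of \cite{Kas26}. There $B:V\times V\to V'$ is bounded and bilinear, $W$ is a Hilbert space, the embeddings $W\subset V\subset H$ are dense and compact, and:

\smallskip
\textbf{(H1)} \eqref{B} holds for $w=v$, with some $\beta\in(0,1]$;

\textbf{(H2)} $(v,w)\mapsto\dl B(u,v),w\dr$ is weakly sequentially continuous on $V\times V$ for each $u\in V$;

\textbf{(H3)} $|B(u,v)|\le C\|u\|_W\|v\|$;

\textbf{(H4)} $|B(u,v)|\le C\|u\|\,\|v\|^\gamma\|v\|_W^{1-\gamma}$ for some $\gamma\in(0,1]$;

\textbf{(H5)} if $\xi\in(Av+\partial\varphi(v))\cap H$, then $v\in W$ and $\|v\|_W\le C(|\xi|+1)$.

\smallskip
Put $\Phi:=\frac12\|\cdot\|^2+\varphi$, so that $\partial\Phi=A+\partial\varphi\subset V\times V'$, and
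\[
\cA(v):=(\partial\Phi(v)+N(v))\cap H .
\]
Then \eqref{VI} reads $f-u'\in\cA(u)$. A \emph{solution on a compact interval} $I$ is a function $u\in W^{1,1}(I;H)\cap L^q(I;V)$ that satisfies this inclusion a.e. A \emph{strong solution on $[0,T_*]$} is a function $u\in C([0,T_*];H)$ with $u(0)=u^0$ that is a solution on $[t,T_*]$ for each $t>0$ and satisfies
\[
\|u\|_{L^q(t/2,t;V)}\to0\qquad(t\downarrow0).
\]
The last condition is automatic for functions in the Serrin class $L^q(0,T_*;V)$.

For $0<s<1$ and $1<p<\infty$, let $L^p_s(0,T;X)$ be the space with norm $(\int_0^T(t^{1-s}\|g(t)\|_X)^p\,dt/t)^{1/p}$. The choice $s=1-1/p$ gives the unweighted space $L^p(0,T;X)$. We put $t_j:=2^{-j}$, and write $(\alpha_j)\in\ell^p_s$ if $\|\alpha\|_{s,p}:=\|(t_j^{-s}\alpha_j)\|_{\ell^p}<\infty$.

We say that $x\in H$ belongs to $\cD_{s,p}$ if there are $v_j\in V$ and $\xi_j\in\cA(v_j)$, for all large $j$, such that
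\begin{equation}\label{class}
k_j:=|v_j-x|+t_j|\xi_j|\quad\text{satisfies}\quad(k_j)\in\ell^p_s,\qquad\text{and}\qquad t_j^{\beta/2}\|v_j\|\to0 .
\end{equation}
In the most useful range this class does not depend on $N$. For a proper lower-semicontinuous convex function $\Psi$ on $H$, the interpolation class of \cite{DBre} is
\[
\cB_{s,p}(\Psi):=\{x\in H\mid(|x-(I+t_j\partial\Psi)^{-1}x|)\in\ell^p_s\}.
\]
We write $\cB_{s,p}:=\cB_{s,p}(\Phi)$, where $\Phi=+\infty$ on $H\setminus V$.

\begin{prop}\label{p:class}
Assume \textup{(N)} and let $1<p<\infty$.

\textup{(i)} $\cD_{s,p}=\cB_{s,p}$ if $s_c\le s<1-s_c$.

\textup{(ii)} $\cD_{1/2,2}=\cB_{1/2,2}=D(\varphi)$.

\textup{(iii)} If $\varphi(v)\le C(1+\|v\|^2)$ on $V$ and $s<1/2$, then $\cB_{s,p}$ is the real interpolation space $(H,V)_{2s,p}$.
\end{prop}

\begin{thm}\label{t:main}
Assume \textup{(N)}. Let $p_c\le p<\infty$, $s_c\le s<1$, $f\in L^p_s(0,T;H)$, and $u^0\in H$.

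\textup{(i)} Problem \eqref{VI} has a strong solution with $u'\in L^p_s(0,T_*;H)$, for some $T_*\in(0,T]$, if and only if $u^0\in\cD_{s,p}$.

\textup{(ii)} There is at most one strong solution on any interval $[0,T_*]$.

\textup{(iii)} Let $u^0\in\cD_{s,p}$. Either one can take $T_*=T$ in \textup{(i)}, or there is $T'\le T$ such that every $T_*<T'$ is admissible and $\int_{T'/2}^{T'}\|u\|^q\,dt=\infty$.

\textup{(iv)} Let $u^0\in\cD_{s,p}$ and $N(u)=B(u,u)$ with \eqref{B}. If \textup{(H4)}, with $\gamma\ge\beta$, and \textup{(H5)} hold for a separable Hilbert space $W$ continuously embedded in $V$, then also $u\in L^p_s(0,T_*;W)$ for some $T_*>0$.
\end{thm}

The next theorem is the counterpart of \cite[Theorems 2.1 and 2.2]{Kas26} for arbitrary $\varphi$.

\begin{thm}\label{t:L2}
Assume \textup{(N)}. For $f\in L^2(0,T;H)$ and $u^0\in D(\varphi)$ there are $T_*>0$ and a unique solution $u\in H^1(0,T_*;H)\cap L^\infty(0,T_*;V)$ of \eqref{VI} with $u(0)=u^0$. If $f\in W^{1,1}(0,T;H)$ and $\cA(u^0)\neq\emptyset$, then $u\in W^{1,\infty}(0,T_*;H)\cap H^1(0,T_*;V)$ for some $T_*>0$.
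\end{thm}

Since no compactness is needed, Theorem \ref{t:main} applies to every convex gradient flow.

\begin{cor}\label{c:flow}
Let $\Psi:H\to(-\infty,+\infty]$ be proper, convex, and lower-semicontinuous. Let $1<p<\infty$, $0<s<1$, and $f\in L^p_s(0,T;H)$. The problem $u'+\partial\Psi(u)\ni f$, $u(0)=u^0$, has a solution $u\in C([0,T];H)\cap W^{1,1}_{\rm loc}((0,T];H)$ with $u'\in L^p_s(0,T;H)$ if and only if $u^0\in\cB_{s,p}(\Psi)$.
\end{cor}

\begin{cor}\label{c:kas}
In the setting \textup{(H1)--(H5)} of \cite{Kas26}, let $2\le p<\infty$, $f\in L^p(0,T;H)$, and $u^0\in D(\varphi)$. The solution given by \cite[Theorem 2.1]{Kas26} belongs to $W^{1,p}(0,T_*;H)\cap L^p(0,T_*;W)$ if and only if $u^0\in\cB_{1-1/p,p}$.
\end{cor}

None of the restrictions $s\ge s_c$, $p\ge p_c$, $\beta>0$ can be removed.

\begin{thm}\label{t:sharp}
For each $\beta\in(0,1)$ there is an example with $\varphi=0$, satisfying \eqref{B} and \textup{(H1)--(H5)}, in which \eqref{VI} has no strong solution on any interval $[0,T_*]$ for either of the following data:

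\textup{(i)} $f=0$ and some $u^0$ that belongs to $\cD_{s,p}$ for all $s<s_c$ and all $p$;

\textup{(ii)} $u^0=0$ and some $f$ that belongs to $L^p_s(0,T;H)$ for all $p<p_c$ and all $s$.

\noindent Furthermore:

\textup{(iii)} There is an example with all the assumptions of \cite{Kas26} except \textup{(H5)}, and with $\dl B(u,v),v\dr=0$, in which \eqref{VI} with $f=0$ and some $u^0\in D(\varphi)$ has no solution in $H^1(0,T_*;H)$ for any $T_*>0$.
\end{thm}

\begin{rem}
(i) Condition \eqref{B} is (H1) with an independent third argument. It holds in all the examples of \cite[Section 3]{Kas26}. We do not claim that it follows from (H1)--(H5) in the abstract; that setting is covered by Corollary \ref{c:kas}. By Theorem \ref{t:sharp}(iii), some strengthening of (H1)--(H4) is unavoidable once (H5) is dropped.

(ii) The examples in Theorem \ref{t:sharp} are systems of ordinary differential equations, so the optimality refers to the abstract class. We do not treat the four-dimensional Navier--Stokes equations, for which $\beta=0$, or time-dependent $\varphi$.
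\end{rem}

\section{Examples}\label{s:ex}
Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain with outer normal $\nu$, and let $\mathbb E(u)$ be the symmetric gradient. Take for $V$ any closed subspace of the solenoidal fields in $H^1(\Omega)^3$, and for $H$ its closure in $L^2(\Omega)^3$. Then $a(u,v)=2(\mathbb E(u),\mathbb E(v))+(u,v)$ is coercive by Korn's inequality, and $N(u)=u\cdot\nabla u-u$ satisfies (N) with $\beta=1/2$. The two zero-order terms cancel, and they can be omitted when $a$ is coercive without them.

\subsection{Bingham fluids with the no-slip condition}
Let $V=H^1_{0,\sigma}(\Omega)$ and $\varphi(v)=\int_\Omega g|\mathbb E(v)|\,dx$ with $0\le g\in L^2(\Omega)$. By Theorem \ref{t:L2}, every $u^0\in V$ and $f\in L^2(0,T;H)$ give a unique local solution in $H^1(0,T_*;H)\cap L^\infty(0,T_*;V)$. By Theorem \ref{t:main} and Proposition \ref{p:class}, a unique local strong solution exists for
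\begin{equation}\label{crit}
u^0\in(H,V)_{1/2,p},\qquad f\in L^p_{1/4}(0,T;H),\qquad4/3\le p<\infty .
\end{equation}
This space of initial data has the regularity of $B^{1/2}_{2,p}$. It is the Fujita--Kato space for $p=2$ and is larger for $p>2$. The solution continues as long as $\int\|\nabla u\|_{L^2}^4\,dt$ stays finite.

\subsection{Slip and leak conditions of friction type}
Split $\partial\Omega$ into measurable parts $\Gamma_D$ and $\Gamma$, which may touch, and let $0\le g\in L^2(\Gamma)$. Impose $v=0$ on $\Gamma_D$. On $\Gamma$ impose either $v\cdot\nu=0$, with $\varphi(v)=\int_\Gamma g|v_\tau|$, or $v_\tau=0$, with $\varphi(v)=\int_\Gamma g|v\cdot\nu|$. The conclusions of the previous example hold in both cases. In the smooth setting of \cite[Section 3.3]{Kas26}, (H4) holds with $\gamma=1/2$ and (H5) holds by \cite{Sai04}. There the data \eqref{crit} also give $u\in L^p_{1/4}(0,T_*;H^2(\Omega)^3)$.

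\subsection{Convex constraints}
Theorem \ref{t:L2} applies when $\varphi$ is the indicator function of any nonempty closed convex set $K\subset V$, for every $u^0\in K$. Examples are the outflow condition $v\cdot\nu\ge0$ on a part of the boundary and pointwise bounds on $v$ or $\mathbb E(v)$. The same is true of the convection--diffusion problems of \cite[Sections 3.1 and 3.2]{Kas26}, now on Lipschitz domains and with rough obstacles.

\section{Stationary problems}\label{s:stat}
Hypothesis (N) is in force in Sections \ref{s:stat}--\ref{s:proof}. Let $Y$ be the Banach space of those $g\in V'$ for which
\[
\|g\|_Y:=\sup_{w\ne0}\frac{|\dl g,w\dr|}{|w|^\beta\|w\|^{1-\beta}}<\infty .
\]
Then $N:V\to Y$ is locally Lipschitz and $\|N(v)\|_Y\le C(1+\|v\|)^2$. We have $\dl\zeta-\tilde\zeta,v-\tilde v\dr\ge\|v-\tilde v\|^2$ for $\zeta\in\partial\Phi(v)$ and $\tilde\zeta\in\partial\Phi(\tilde v)$. By Young's inequality there is therefore $C_0=C_0(\beta,C_N)$ such that, for $\xi\in\cA(v)$ and $\tilde\xi\in\cA(\tilde v)$,
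\begin{equation}\label{mono}
(\xi-\tilde\xi,v-\tilde v)\ge\tfrac12\|v-\tilde v\|^2-C_0\big((1+\|v\|)^q+(1+\|\tilde v\|)^q\big)|v-\tilde v|^2 .
\end{equation}
Since $\varphi$ has an affine minorant, $\Phi(v)\ge\frac14\|v\|^2-C$. Hence $\Phi$ is lower-semicontinuous on $H$.

For $\tau>0$, $x\in H$, and $g\in Y$, let $R_\tau(x,g)$ be the minimizer of $\frac12|v-x|^2+\tau\Phi(v)+\tau\dl g,v\dr$ on $V$. It is the unique solution of $v+\tau(\partial\Phi(v)+g)\ni x$. Put $\|w\|_\tau^2:=|w|^2+\tau\|w\|^2$. Testing the difference of two such inclusions gives the second of the estimates
\begin{equation}\label{res}
|\dl g,w\dr|\le\tau^{-s_c}\|g\|_Y\|w\|_\tau,\qquad
\|R_\tau(x,g)-R_\tau(\tilde x,\tilde g)\|_\tau\le|x-\tilde x|+\tau^{1-s_c}\|g-\tilde g\|_Y .
\end{equation}

\begin{lem}\label{l:seq}
Let $x\in H$ and $\xi_j\in\cA(v_j)$ for $j\ge j_1$. Define $k_j$ by \eqref{class} and put $\rho_j:=1+\|v_j\|$. Suppose that $\|k\|_{s,p}\le K$ and $t_j^{\beta/2}\rho_j\le K$.

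\textup{(i)} If $s<1/2$, then $(t_j^{1/2}\rho_j)\in\ell^p_s$. If $s\ge1/2$, then $\rho_j\le C(1+j)$. When $N=0$, the assumption on $\rho_j$ is not needed.

\textup{(ii)} If $(s,p)=(1/2,2)$, then $\Phi(x)\le C$.

\noindent Under the stated assumptions, $C$ depends on $x$ and the sequences only through $K$ and $j_1$.
\end{lem}
\begin{proof}
We have $\rho_j^q\le C/t_j$ and $|v_{j+1}-v_j|\le k_j+k_{j+1}$. So \eqref{mono}, whose last term is absent if $N=0$, gives
\[
\|v_{j+1}-v_j\|\le Ct_j^{-1/2}(k_j+k_{j+1}),\qquad\text{hence}\qquad\rho_j\le\rho_{j_1}+C\sum_{i=j_1}^jt_i^{-1/2}k_i .
\]
For $s\ge1/2$ the summands are bounded. For $s<1/2$ we multiply by $t_j^{1/2-s}$ and apply Young's convolution inequality. This proves (i). In case (ii),
\[
\Phi(v_{j+1})-\Phi(v_j)\le\dl\xi_{j+1}-N(v_{j+1}),v_{j+1}-v_j\dr\le Ct_j^{-1}(k_j+k_{j+1})^2+C(1+j)^2t_j^{\beta/2},
\]
which is summable. Also $\Phi(v_{j_1})\le\Phi(z)+\dl\xi_{j_1}-N(v_{j_1}),v_{j_1}-z\dr\le C$ for a fixed $z\in D(\varphi)$. We conclude by lower semicontinuity.
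\end{proof}

\begin{proof}[Proof of Proposition \ref{p:class}]
Put $w_j:=R_{t_j}(x,0)$, so that $x\in\cB_{s,p}$ means $(|x-w_j|)\in\ell^p_s$.

(i) Let $s_c\le s<1-s_c$. If a sequence $\rho_j\ge1$ satisfies the conclusion of Lemma \ref{l:seq}(i), then
\begin{equation}\label{nj}
t_j^{\beta/2}\rho_j\to0,\qquad(t_j^{1-s_c}\rho_j^2)\in\ell^p_s .
\end{equation}
For $s\ge1/2$ this is clear. For $s<1/2$ we use $t_j^{\beta/2}\rho_j=t_j^{-s_c}(t_j^{1/2}\rho_j)$ and $t_j^{1-s_c}\rho_j^2=(t_j^{1/2}\rho_j)(t_j^{\beta/2}\rho_j)$.

Let $x\in\cD_{s,p}$ and $\rho_j=1+\|v_j\|$. Since $v_j=R_{t_j}(v_j+t_j\xi_j,N(v_j))$, \eqref{res} gives $|x-w_j|\le2k_j+Ct_j^{1-s_c}\rho_j^2$. Thus $x\in\cB_{s,p}$.

Conversely, let $x\in\cB_{s,p}$ and $\rho_j=1+\|w_j\|$. Lemma \ref{l:seq}(i) with $N=0$ applies to the pairs $(w_j,(x-w_j)/t_j)$, so \eqref{nj} holds. On the ball $\{\|z-w_j\|\le\rho_j\}$ the map $S(z):=R_{t_j}(x,N(z))$ satisfies
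\[
\|S(z)-w_j\|_{t_j}\le Ct_j^{1-s_c}\rho_j^2,\qquad\|S(z)-S(\tilde z)\|\le Ct_j^{\beta/2}\rho_j\|z-\tilde z\|.
\]
The first bound implies $\|S(z)-w_j\|\le Ct_j^{\beta/2}\rho_j^2$. For large $j$, $S$ is therefore a contraction of the ball into itself. Its fixed point $v_j$ and $\xi_j:=(x-v_j)/t_j$ satisfy \eqref{class}.

(ii) Lemma \ref{l:seq}(ii) gives $\cD_{1/2,2}\subset D(\varphi)$. For $x\in D(\varphi)$, the numbers $e_j:=\min_w(\Phi(w)+|x-w|^2/(2t_j))$ satisfy $e_j\le\Phi(x)$ and $e_{j+1}-e_j\ge|x-w_{j+1}|^2/(2t_j)$. Hence $x\in\cB_{1/2,2}$, and (i) closes the chain of inclusions.

(iii) Recall that $x\in(H,V)_{2s,p}$ if and only if $(K_j)\in\ell^p_s$, where $K_j:=\inf_v(|x-v|+t_j^{1/2}\|v\|)$. The minimality of $w_j$ gives $|x-w_j|^2\le C(K_j^2+t_j)$. Conversely, $K_j\le|x-w_j|+t_j^{1/2}\|w_j\|$, and Lemma \ref{l:seq}(i) with $N=0$ applies.
\end{proof}

The next lemma is a variant of \cite[Lemma 4.2]{Kas26}.

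\begin{lem}\label{l:W}
Let $N(u)=B(u,u)$ with \eqref{B}, \textup{(H4)}, and \textup{(H5)}. If $\xi\in\cA(v)$, then $v\in W$ and $\|v\|_W\le C(|\xi|+(1+\|v\|)^{1+1/\gamma})$.
\end{lem}
\begin{proof}
By \eqref{res}, the map $z\mapsto R_\tau(v+\tau\xi,B(v,z))$ is a contraction of $V$ for small $\tau$, and $v$ is its fixed point. So its iterates $z_n$, starting from $z_0=0$, converge to $v$ in $V$. We have $\xi+(v-z_{n+1})/\tau-B(v,z_n)\in\partial\Phi(z_{n+1})$. By induction, (H4) and (H5) give $z_{n+1}\in W$ and
\[
\|z_{n+1}\|_W\le\tfrac12\|z_n\|_W+C\big(1+|\xi|+|v-z_{n+1}|/\tau+\|v\|^{1/\gamma}\|z_n\|\big).
\]
Thus $\limsup\|z_n\|_W$ obeys the asserted bound, and we pass to the weak limit in $W$.
\end{proof}

\section{A priori estimates}\label{s:apr}
For a solution $u$ with force $f$ we write
\[
U:=1+\|u\|,\qquad h:=|u'|+|f|,\qquad\mu_I:=\fint_Ih,\qquad I_j:=(t_{j+1},t_j),
\]
where $\fint$ denotes the mean value. The Hardy--Littlewood maximal operator is denoted by $\cM$. If $\xi\in\cA(v)$, the constant function $v$ is a solution with force $\xi$.

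\begin{lem}\label{l:stab}
Let $u,\tilde u$ be solutions on $I=[T_0,T_1]$ with forces $f,\tilde f\in L^1(I;H)$. Put
\[
\Theta:=\exp\Big(C_0\int_I(U^q+\tilde U^q)\Big),\qquad\Delta:=|u(T_0)-\tilde u(T_0)|+\int_I|f-\tilde f|.
\]
Then $\sup_I|u-\tilde u|\le\Theta\Delta$ and $\|u-\tilde u\|_{L^2(I;V)}\le2\Theta^2\Delta$.
\end{lem}
\begin{proof}
By \eqref{mono}, $w=u-\tilde u$ satisfies $\frac12\frac d{dt}|w|^2+\frac12\|w\|^2\le|f-\tilde f||w|+C_0(U^q+\tilde U^q)|w|^2$. Gronwall's lemma gives the first bound, and integration then gives the second.
\end{proof}

\begin{lem}\label{l:osc}
Let $u$ be a solution on the closure of $I=(t-\tau,t)$, with $\|U\|_{L^q(I)}\le1$. Then
\begin{equation}\label{osc}
\fint_I\fint_I\|u(r)-u(r')\|^2\,dr\,dr'\le C\tau\mu_I^2 .
\end{equation}
If $t$ is a Lebesgue point of $u$ as a $V$-valued function, then
\begin{equation}\label{riesz}
U(t)\le\fint_IU+C\int_I(t-r)^{-1/2}h(r)\,dr .
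\end{equation}
\end{lem}
\begin{proof}
Since $|u(r)-u(r')|\le\tau\mu_I$, \eqref{mono} gives
\[
\tfrac12\|u(r)-u(r')\|^2\le(h(r)+h(r'))\tau\mu_I+C_0(U(r)^q+U(r')^q)\tau^2\mu_I^2 .
\]
Averaging proves \eqref{osc}. By \eqref{osc}, the means of $u$ over $(t-2^{-k}\tau,t)$ and $(t-2^{-k-1}\tau,t)$ differ in $V$ by at most $C(2^{-k}\tau)^{-1/2}\int_{t-2^{-k}\tau}^th$. Summing over $k\ge0$ gives \eqref{riesz}.
\end{proof}

\begin{lem}\label{l:trace}
Fix $T_0$ and a sign, and put $I_j':=T_0\pm I_j$. Suppose that $u$ is a solution on the closure of each $I'_j$, $j\ge j_1$, and is continuous in $H$ up to $T_0$. Then there are $\xi_j\in\cA(v_j)$ such that, with $x=u(T_0)$ in \eqref{class},
\[
\|k\|_{s,p}\le C\|h(T_0\pm\cdot)\|_{L^p_s(0,t_{j_1})},\qquad t_j^{\beta/2}(1+\|v_j\|)\le C\|U\|_{L^q(I'_j)} .
\]
\end{lem}
\begin{proof}
Choose $r_j\in I_j'$ at which the inclusion holds and at which $h$ and $U$ are at most three times their means over $I'_j$. Put $v_j=u(r_j)$ and $\xi_j=f(r_j)-u'(r_j)$. Then $k_j\le C\sum_{i\ge j}\int_{I_i'}h$. The inequalities of H\"older and Young finish the proof.
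\end{proof}

We come to the main estimate.

\begin{prop}\label{p:cacc}
For every $1<p<\infty$ there are $\epsilon_p\in(0,1]$ and $C_p$, depending only on $p,\beta,C_N$, with the following property. If $u\in W^{1,p}(0,L;H)$ is a solution on $[0,L]$ with $f\in L^p(0,L;H)$ and $\|U\|_{L^q(0,L)}\le\epsilon_p$, then
\[
\|tu'\|_{L^p(0,L;H)}\le C_p\big(\|tf\|_{L^p(0,L;H)}+L^{1/p}\omega\big),\qquad\omega:=\sup_{r,r'\in[0,L]}|u(r)-u(r')| .
\]
\end{prop}
\begin{proof}
Put $\epsilon:=\|U\|_{L^q(0,L)}\le1$, $\tilde h(t):=th(t)$, and $\Lambda:=\|\tilde h\|_{L^p(0,L)}$. We may assume $\Lambda>0$. Extend $U$ and $\tilde h$ by zero. We work on $Q:=\{(t,\tau)\mid0<t\le L,\ 0<\tau\le t/2\}$ and write $I=(t-\tau,t)$. Subscripts $t$ and $\tau$ on functions on $Q$ denote partial derivatives.

\emph{Step 1: a majorant for the errors.} Define
\[
P_\tau g(t):=\int_{\mathbb R}\frac{\tau\,g(r)}{(\tau+|t-r|)^2}\,dr,\qquad
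\sigma(t,\tau):=\tau^{\beta/2}\big(P_\tau(U^2)(t)\big)^{1/2}\,t^{-1}P_\tau\tilde h(t)>0 .
\]
From the form of the kernel,
\begin{equation}\label{sig1}
|\sigma_t|+|\sigma_\tau|\le C\sigma/\tau,\qquad\tau^{\beta/2}\Big(\fint_IU^2\Big)^{1/2}\mu_I\le C\sigma .
\end{equation}
Also $P_\tau g\le C\min\{\cM g,\tau^{-1/r}\|g\|_{L^r}\}$ for $g\ge0$ and $r>1$. Following Hedberg \cite{Hed72}, we use the first bound on small scales and the second on large scales. Put
\[
\tau_*(t):=\epsilon^q\big(\cM(U^2)(t)\big)^{-q/2},\qquad G(t):=t^{-1}\big(\cM\tilde h(t)+\Lambda\,\tau_*(t)^{-1/p}\big).
\]
Since $q>2$, the maximal theorem gives $\int_0^L\tau_*^{-1}\le C$. Hence
\begin{equation}\label{G}
\|tG\|_{L^p(0,L)}\le C\Lambda,\qquad h\le G\ \text{ a.e.},\qquad\mu_I\le CG .
\end{equation}
The two bounds for $P_\tau$ give $\sigma\le C\epsilon G\min\{(\tau/\tau_*)^{\beta/2},(\tau_*/\tau)^{1/p}\}$. In particular, for a.e.\ $t$ we have $\sigma\to0$ as $\tau\to0$, and
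\begin{equation}\label{sig2}
\sigma\le C\epsilon G,\qquad\int_0^{t/2}\sigma^\alpha\,\frac{d\tau}\tau\le C_\alpha(\epsilon G)^\alpha\qquad(\alpha>0).
\end{equation}

\emph{Step 2: an identity for the resolvents.} Let $b:=N(u)\in L^1(0,L;Y)$. By (N), \eqref{osc}, and H\"older's inequality,
\begin{equation}\label{bosc}
\fint_I\fint_I\|b(r)-b(r')\|_Y\le C\tau^{s_c}\sigma,\qquad
\Big(\fint_I\fint_I\|b(r)-b(r')\|_Y^{p_c}\Big)^{1/p_c}\le C\epsilon\tau^{s_c}\mu_I .
\end{equation}
Fix $0\le\chi\in C_c^\infty(0,1)$ with integral one, and put $\bar b(t,\tau):=\int_0^1\chi(r)b(t-\tau r)\,dr$. The derivatives of $\bar b$ are integrals of $b$ over $I$ against kernels of mean zero and size $O(\tau^{-2})$. Therefore
\begin{equation}\label{bder}
\|\bar b_t\|_Y+\|\bar b_\tau\|_Y\le C\tau^{s_c-1}\sigma .
\end{equation}
Now define
\[
v:=R_\tau(u(t),\bar b(t,\tau)),\qquad\eta:=\frac{u(t)-v}\tau,\qquad m:=|\eta|,\qquad\zeta:=\eta-\bar b\in\partial\Phi(v).
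\]
We have $v(t,\tau')=R_\tau(u(t)-(\tau'-\tau)\eta(t,\tau'),\bar b(t,\tau'))$. So \eqref{res} and \eqref{bder} show that $v:Q\to V$ is continuous, absolutely continuous in $t$, and locally Lipschitz in $\tau$, with
\begin{equation}\label{vder}
\|v_t\|_\tau\le|u'|+C\sigma,\qquad\|v_\tau\|_\tau\le m+C\sigma\qquad\text{a.e.}
\end{equation}
Thus $v_t,\zeta_t$ are locally integrable and $v_\tau,\zeta_\tau$ are locally bounded, with values in $V$ and $V'$ respectively.

Since $\zeta\in\partial\Phi(v)$ is continuous, the subgradient inequalities give $\partial_t\Phi(v)=\dl\zeta,v_t\dr$ and $\partial_\tau\Phi(v)=\dl\zeta,v_\tau\dr$. Hence, in the sense of distributions,
\[
0=\partial_\tau\dl\zeta,v_t\dr-\partial_t\dl\zeta,v_\tau\dr=\dl\zeta_\tau,v_t\dr-\dl\zeta_t,v_\tau\dr .
\]
The second equality holds for smooth $v$, and extends to our $v$ by mollification thanks to the integrability just noted. We insert $v_t=u'-\tau\eta_t$ and $v_\tau=-\eta-\tau\eta_\tau$, and use \eqref{res}, \eqref{bder}, and \eqref{vder}:
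\begin{equation}\label{key}
(\eta,\eta_t)+(\eta_\tau,u')=\dl\bar b_\tau,v_t\dr-\dl\bar b_t,v_\tau\dr=O\Big(\frac\sigma\tau(|u'|+m+\sigma)\Big).
\end{equation}
Monotonicity gives $\dl\zeta_\tau,v_\tau\dr\ge0$, so that
\begin{equation}\label{decr}
(\eta,\eta_\tau)=-(\eta_\tau,v_\tau)-\tau|\eta_\tau|^2\le-\dl\bar b_\tau,v_\tau\dr\le C\frac\sigma\tau(m+\sigma).
\end{equation}

\emph{Step 3: bounds for $\eta$.} Fix $t$ outside a null set and put $\xi:=f(t)-u'(t)$. The operator $(\partial\Phi+b(t))\cap H$ is maximal monotone in $H$, with resolvent $R_\tau(\cdot,b(t))$, and its value at $u(t)$ is the set $\cA(u(t))\ni\xi$. Let $\eta_0$ be the element of least norm of this set, and put $m_0:=|\eta_0|\le G$. The Yosida approximations $\tilde\eta:=(u(t)-R_\tau(u(t),b(t)))/\tau$ satisfy $|\tilde\eta|\le m_0$ and $\tilde\eta\to\eta_0$ as $\tau\to0$ \cite[Proposition 2.6]{Bre73}. By monotonicity, $(\xi,\tilde\eta)\ge|\tilde\eta|^2$. From \eqref{res}, \eqref{bder}, and \eqref{sig2},
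\[
|\eta-\tilde\eta|\le\tau^{-s_c}\|\bar b(t,\tau)-b(t)\|_Y\le C\int_0^\tau\sigma(t,\tau')\frac{d\tau'}{\tau'}\le C\epsilon G .
\]
It follows that $\eta\to\eta_0$ as $\tau\to0$, and that
\begin{equation}\label{eta}
m\le CG,\qquad-(\eta,\xi)\le G\min\{m,C\epsilon G\},\qquad(\eta_0,u')\le m_0|f|-m_0^2 .
\end{equation}
Apply Lemma \ref{l:stab} on $[t,t+r]$ to $u$ and the constant solution $u(t)$ with force $\eta_0$. Dividing by $r$ and letting $r\to0$, we get
\begin{equation}\label{um0}
|u'|\le|f|+m_0 .
\end{equation}

We also need the bound
\begin{equation}\label{top}
m(t,\tau)\le C\Big(\frac\omega\tau+\fint_I|f|+\epsilon G\Big).
\end{equation}
Freeze $v,\eta,\bar b$ at $(t,\tau)$. For $r\in I$ put $w(r):=u(r)-v$, so that $|w(r)-\tau\eta|\le\omega$ and $|w(r)|\le z:=\tau m+\omega$. Strong monotonicity and Young's inequality give
\[
(\eta,w)\le(f-u',w)-\dl b-\bar b,w\dr-\|w\|^2\le(f-u',w)+C\|b-\bar b\|_Y^{p_c}z^{2-p_c}.
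\]
We integrate over $I$. Since $-\int_I(u',w)=\frac12|w(t-\tau)|^2-\frac12|w(t)|^2\le z\omega$, we find
\[
\tau^2m^2\le2z\omega+z\int_I|f|+C\|b-\bar b\|_{L^{p_c}(I;Y)}^{p_c}z^{2-p_c}.
\]
As $z^2\le2\tau^2m^2+2\omega^2$, this implies $z\le C(\omega+\int_I|f|+\|b-\bar b\|_{L^{p_c}(I;Y)})$. By \eqref{bosc} the last norm is at most $C\epsilon\tau\mu_I$, which proves \eqref{top}.

\emph{Step 4: integration in $\tau$.} Put $n:=(m^2+\sigma^2)^{1/2}$. Then $0<n\le CG$, and $n\to m_0$ as $\tau\to0$. By \eqref{decr} and \eqref{sig1}, there is $C_1$ such that $\nu:=C_1\sigma/\tau-n_\tau\ge0$. For $\alpha>0$ we have
\begin{equation}\label{nu}
\int_0^{t/2}n^{\alpha-1}\sigma\frac{d\tau}\tau\le C\epsilon^{\min\{\alpha,1\}}G^\alpha,\qquad
\int_0^{t/2}n^{\alpha-1}\nu\,d\tau\le\frac{m_0^\alpha}\alpha+C\epsilon^{\min\{\alpha,1\}}G^\alpha .
\end{equation}
The first bound follows from \eqref{sig2}, using $n\ge\sigma$ if $\alpha\le1$ and $n\le CG$ otherwise. The second follows from the first. By \eqref{key} and \eqref{sig1},
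\begin{equation}\label{lyap}
\begin{aligned}
\frac1p\partial_t(n^p)&=-n^{p-2}(\eta_\tau,u')+O\big(n^{p-2}\sigma G/\tau\big)\\
&=-\partial_\tau\big[n^{p-2}(\eta,u')\big]+(2-p)n^{p-3}\nu\,(\eta,u')+O\big(n^{p-2}\sigma G/\tau\big).
\end{aligned}
\end{equation}

Let $\delta\in(0,1/2]$, $n_1(t):=n(t,\delta t)$, and $\theta:=\frac12\min\{1,p-1\}$. Constants $C$ do not depend on $\delta$. We integrate \eqref{lyap} over $0<\tau<\delta t$. The last term contributes at most $C\epsilon^\theta G^p$. By \eqref{eta}, the first term contributes at most $-m_0^p+m_0^{p-1}|f|+n_1^{p-1}G$. For the middle term there are two cases.

If $p\ge2$, we use $|(\eta,u')|\le n(m_0+|f|)$ and \eqref{nu}. The contribution is at most
\[
\frac{p-2}{p-1}m_0^p+CG^{p-1}|f|+C\epsilon^\theta G^p .
\]
If $p<2$, \eqref{eta} gives $(\eta,u')\le n|f|+C(\epsilon G)^\theta n^{1-\theta}G$. We use \eqref{nu} with $\alpha=p-1$ and with $\alpha=p-1-\theta=\theta$. The contribution is at most $CG^{p-1}|f|+C\epsilon^\theta G^p$.

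In both cases, with $\kappa:=\min\{1,1/(p-1)\}$, Young's inequality gives
\begin{equation}\label{pt}
\lim_{\tau_0\downarrow0}\frac1p\int_{\tau_0}^{\delta t}\partial_t(n^p)\,d\tau\le-\kappa m_0^p+C(\delta+\epsilon^\theta)G^p+C_\delta(|f|^p+n_1^p).
\end{equation}
By \eqref{nu} and \eqref{lyap}, the integrals on the left are bounded in absolute value by $CG^p$, uniformly in $\tau_0$.

\emph{Step 5: integration in $t$.} For fixed $\tau$, integration by parts gives
\[
\int_{\tau/\delta}^Lt^p\,\partial_t(n^p)\,dt\ge-(\tau/\delta)^pn_1(\tau/\delta)^p-p\int_{\tau/\delta}^Lt^{p-1}n^p\,dt .
\]
Since $n\le CG$, the integral of the right side over $\tau_0<\tau<\delta L$ is at least $-C\delta\|tG\|_{L^p}^p$. We apply Fubini's theorem on $\{\tau_0<\tau<\delta t\}$ and let $\tau_0\to0$ by dominated convergence. Then \eqref{pt} and \eqref{G} yield
\[
\kappa\|tm_0\|_{L^p}^p\le C(\delta+\epsilon^\theta)\Lambda^p+C_\delta\big(\|tf\|_{L^p}^p+\|tn_1\|_{L^p}^p\big).
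\]
By \eqref{top}, \eqref{sig2}, and the maximal theorem, $\|tn_1\|_{L^p}\le C_\delta(L^{1/p}\omega+\|tf\|_{L^p})+C\epsilon\Lambda$. By \eqref{um0}, $\Lambda\le\|tm_0\|_{L^p}+2\|tf\|_{L^p}$. Choosing first $\delta$ and then $\epsilon_p$ small, we absorb the terms containing $\Lambda$.
\end{proof}

\section{Approximation and proof of Theorem \ref{t:main}}\label{s:proof}
The approximate solutions come from the following lemma. Truncating the nonlinearity is a standard device; see \cite[Section 5.7]{Bar10} and \cite{FuKa}.

\begin{lem}\label{l:KL}
Let $\xi\in\cA(x)$, $f\in W^{1,1}(T_0,T_1;H)$, and $K>0$. There are $T_2\in(T_0,T_1]$ and a solution $u\in W^{1,\infty}(T_0,T_2;H)\cap H^1(T_0,T_2;V)$ with $u(T_0)=x$ such that either $T_2=T_1$ or $\|U\|_{L^q(T_0,T_2)}>K$.
\end{lem}
\begin{proof}
Let $\Pi$ be the projection of $V$ onto the ball of radius $L>\|x\|$ centered at $0$. The map $N\circ\Pi$ satisfies (N) with the same constants and is globally Lipschitz from $V$ to $Y$. Let $\cA_L$ be the corresponding operator. Then $\cA_L+\lambda I$ is monotone for large $\lambda$. It is maximal monotone, because $z\mapsto R_\tau(y,N(\Pi z))$ is a contraction of $V$ for every $y\in H$ when $\tau$ is small.

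For such an operator, an initial value in its domain and a force in $W^{1,1}$ give a solution $u\in W^{1,\infty}(T_0,T_1;H)$ of $u'+\cA_Lu\ni f$ \cite[Section 4.1]{Bar10}. Testing against $u-x$ shows that $u\in L^\infty(T_0,T_1;V)$. We apply Lemma \ref{l:stab} to $u$ and the constant solution $x$, and then to $u(\cdot+r)$ and $u$. For every $T_2\le T_1$ this bounds the difference quotients of $u$ in $L^\infty(T_0,T_2-r;H)\cap L^2(T_0,T_2-r;V)$, in terms of the data and an upper bound for $\|U\|_{L^q(T_0,T_2)}$, independently of $L$. Hence $u\in H^1(T_0,T_1;V)$. Moreover, $\|U\|_{L^q(T_0,T_2)}\le K$ implies $\sup_{[T_0,T_2]}\|u\|\le C(K)$.

Take $L>C(K)$. Let $T_2$ be the first time at which $\|u\|=L$, or $T_2=T_1$ if there is none. The truncation is inactive on $[T_0,T_2]$, and the alternative holds.
\end{proof}

\subsection{Uniform estimates}
Let $u^0\in\cD_{s,p}$. Take $v_j,\xi_j,k_j$ as in \eqref{class} with $x=u^0$, and put
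\[
\rho_j:=1+\|v_j\|,\qquad D_j:=k_j+k_{j+1}+t_j^{1-1/p}\|f\|_{L^p(I_j;H)}+t_j,\qquad E_j:=\sum_{i\ge j}2^{(i-j)s_c/2}D_i .
\]
Then $(D_j)\in\ell^p_s$. Since $s\ge s_c$, also $(E_j)\in\ell^p_s$ and $t_j^{-s_c}E_j\to0$. Note that $D_j\le E_j$ and $E_{j+1}\le E_j$.

Fix $\epsilon>0$ such that $2\epsilon\le\epsilon_p$ and $\exp(2C_0\epsilon^q)\le2^{s_c/2}$. Let $\lambda\in(0,\epsilon/2]$ be chosen below. Take $j_0$ so large that $T_*:=t_{j_0}\le T$ and
\begin{equation}\label{small}
t_j^{\beta/2}\rho_j\le\lambda,\qquad t_j^{-s_c}E_j\le\lambda\qquad(j\ge j_0).
\end{equation}

For $J>j_0$, choose $f_J$ smooth on $[t_J,T_*]$ with $\|f_J-f\|_{L^p(t_J,T_*;H)}\le t_J$. Let $u_J$ be the solution given by Lemma \ref{l:KL} on $[t_J,T_2]\subset[t_J,T_*]$, with initial value $v_J$, force $f_J$, and $K=J$. Extend it to $I_J$ by $u_J:=v_J$ and $f_J:=\xi_J$. Then $u_J$ is a Lipschitz solution on $[t_{J+1},T_2]$, and
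\[
t_j^{1-1/p}\|f_J\|_{L^p(I_j;H)}\le D_j\qquad(j_0\le j\le J).
\]

Let $T_3\in[t_J,T_2]$ and $\hat I_j:=I_j\cap(0,T_3)$. Suppose that
\begin{equation}\label{boot}
\|U_J\|_{L^q(\hat I_j)}\le\epsilon\qquad(j_0\le j\le J).
\end{equation}
Below we consider only indices $j_0\le j<J$ with $\hat I_j\neq\emptyset$.

Put $y_j:=\sup_{\hat I_j}|u_J-v_j|$ and $y_J:=0$. Lemma \ref{l:stab}, applied to $u_J$ and the constant solution $v_j$, gives $y_j\le2^{s_c/2}(y_{j+1}+3D_j)$. Iterating, and using the second bound of that lemma, we obtain
\begin{equation}\label{e1}
\sup_{\hat I_j}|u_J-u^0|+\|u_J-v_j\|_{L^2(\hat I_j;V)}\le CE_j .
\end{equation}
We apply Proposition \ref{p:cacc} on $[t_{j+2},\min\{t_j,T_3\}]$, where the oscillation of $u_J$ is at most $CE_j$. With $I_j^*:=(\frac34t_{j+1},\min\{t_j,T_3\})$ and $h_J=|u_J'|+|f_J|$, this gives
\begin{equation}\label{e2}
t_j^{1-1/p}\|h_J\|_{L^p(I_j^*)}\le CE_j,\qquad\text{hence}\qquad\|h_J\|_{L^{p_c}(I_j^*)}\le Ct_j^{-s_c}E_j .
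\end{equation}
This is where $p\ge p_c$ is used. For $t\in\hat I_j$ we apply \eqref{riesz} with $I=(t-t_{j+3},t)\subset I_j^*$. By \eqref{e1}, $\fint_IU_J\le\rho_j+\rho_{j+1}+Ct_j^{-1/2}E_j$. By the Hardy--Littlewood--Sobolev inequality, convolution with $|t|^{-1/2}$ maps $L^{p_c}(\mathbb R)$ into $L^q(\mathbb R)$. Therefore
\begin{equation}\label{e3}
\|U_J\|_{L^q(\hat I_j)}\le C\big(t_j^{\beta/2}(\rho_j+\rho_{j+1})+t_j^{-s_c}E_j\big)\le C\lambda .
\end{equation}

The constants depend only on $p,\beta,C_N$, so we can fix $\lambda$ with $C\lambda\le\epsilon/2$. On $I_J$ we have $\|U_J\|_{L^q(I_J)}\le\lambda\le\epsilon/2$. Thus \eqref{boot} holds for $T_3=t_J$, and whenever it holds, it holds with $\epsilon/2$. By continuity in $T_3$, it holds for $T_3=T_2$. Then $\|U_J\|_{L^q(t_J,T_2)}\le J\epsilon<K$, so $T_2=T_*$. Hence \eqref{e1}--\eqref{e3} hold with $T_3=T_*$ for all $j_0\le j<J$.

\subsection{Passage to the limit}
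Let $J'>J$. By \eqref{e1} and \eqref{small}, $|u_{J'}(t_J)-v_J|\le Ct_J^{s_c}$. On $[t_J,T_*]$ the factor $\Theta$ in Lemma \ref{l:stab} is at most $2^{Js_c/2}$. Hence
\[
\sup_{[t_J,T_*]}|u_J-u_{J'}|\le C2^{Js_c/2}(t_J^{s_c}+t_J)\to0\qquad(J\to\infty).
\]
Fix $T_0\in(0,T_*)$ and apply Lemma \ref{l:stab} again on $[T_0,T_*]$. We find that $u_J\to u$ in $C([T_0,T_*];H)\cap L^2(T_0,T_*;V)$ for some $u$. On this interval $u_J'\rightharpoonup u'$ in $L^p(H)$, and $u_J$ is bounded in $L^q(V)$. By (N), $N(u_J)\to N(u)$ in $L^{p_c}(Y)$. Note also that
\[
\int|\dl g,w\dr|\le\|g\|_{L^{p_c}(Y)}\|w\|_{L^\infty(H)}^\beta\|w\|_{L^2(V)}^{1-\beta}.
\]
So we can integrate \eqref{VI} for $u_J$, with a fixed $v\in D(\varphi)$, over any subinterval and pass to the limit, using Fatou's lemma for $\varphi(u_J)$. With $g:=f-u'-Au-N(u)$, we find that $\varphi(u)$ is locally integrable and
\[
\int_r^t\big(\varphi(v)-\varphi(u)-\dl g,v-u\dr\big)\ge0\qquad(0<r<t\le T_*).
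\]
At each common Lebesgue point of $g$, $\dl g,u\dr$, and $\varphi(u)$, this gives \eqref{VI} for all $v$.

The estimates \eqref{e1}--\eqref{e3} pass to the limit. The first shows that $u(t)\to u^0$ in $H$. The second shows that $u'\in L^p_s(0,T_*;H)$. The third shows that $\epsilon_j:=\|U\|_{L^q(I_j)}\to0$. This proves the sufficiency in (i). The necessity is Lemma \ref{l:trace} with $T_0=0$.

For later use we combine \eqref{e3} with Lemma \ref{l:seq}(i):
\begin{equation}\label{eps}
(t_j^{s_c}\epsilon_j)\in\ell^p_s\quad\text{if }s<1/2,\qquad\epsilon_j\le C(1+j)t_j^{\beta/2}\quad\text{if }s\ge1/2 .
\end{equation}
Thus $(\epsilon_j)\in\ell^q$ if $s>s_c$ or $p\le q$. In particular,
\begin{equation}\label{Lq}
u\in L^q(0,T_*;V)\qquad\text{whenever }s=1-1/p .
\end{equation}

\subsection{Uniqueness}
Let $u,\tilde u$ be strong solutions with the same data. Put $w:=u-\tilde u$ and $g:=\|N(u)-N(\tilde u)\|_Y\le C(U^2+\tilde U^2)$. By H\"older's inequality, $\|U^2\|_{L^{p_c}(I_j)}\le t_j^{s_c}\|U\|^2_{L^q(I_j)}$, and so $\|g\|_{L^{p_c}(0,t_j)}\le Ct_j^{s_c}$. Moreover,
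\[
\frac12\frac d{dt}|w|^2\le g|w|^\beta\|w\|^{1-\beta}-\|w\|^2\le Cg^{p_c}|w|^{2-p_c}.
\]
Since $w(0)=0$, it follows that $\sup_{[0,t_j]}|w|\le Ct_j^{s_c}$. The norms of $U$ and $\tilde U$ in $L^q(I_i)$ tend to zero, so the factor $\Theta$ for $[t_j,T_*]$ is at most $C2^{js_c/2}$. Lemma \ref{l:stab} gives $\sup_{[t_j,T_*]}|w|\le Ct_j^{s_c/2}\to0$. This proves (ii).

\subsection{Continuation}
Let $T'$ be the supremum of the admissible $T_*$, and suppose that $u\in L^q(T'/2,T';V)$. Comparison with a constant solution in Lemma \ref{l:stab} shows that $u$ is bounded in $H$. Choose $L<T'/2$ with $\|U\|_{L^q(T'-L,T')}\le\epsilon_p$. Apply Proposition \ref{p:cacc} on $[T'-L,T'']$ and let $T''\uparrow T'$. This gives $u'\in L^p(T'-L/2,T';H)$, so $T'$ is itself admissible.

Suppose that $T'<T$. Lemma \ref{l:trace}, with the minus sign, gives $u(T')\in\cD_{1-1/p,p}$. Since $1-1/p\ge s_c$, part (i) and \eqref{Lq} extend $u$ beyond $T'$, which is a contradiction. This proves (iii).

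\subsection{Regularity in $W$}
Since $\gamma\ge\beta$, Lemma \ref{l:W} gives $\|u\|_W\le C(h+U^{1+1/\beta})$ a.e. Put $\bar\epsilon_j:=\epsilon_j+\epsilon_{j+1}\le1$ and $g_j:=\cM(h\mathbf 1_{I_j\cup I_{j+1}})$. For a.e.\ $t\in I_j$ and all $\tau\le t_{j+2}$, \eqref{riesz} gives
\[
U(t)\le\tau^{-\beta/2}\bar\epsilon_j+C\tau^{1/2}g_j(t).
\]
Choosing $\tau=\min\{t_{j+2},(\bar\epsilon_j/g_j(t))^{p_c}\}$, we obtain $U^{1+1/\beta}\le Cg_j+Ct_j^{s_c-1}\bar\epsilon_j^{1+1/\beta}$. By \eqref{e2} and the maximal theorem,
\[
t_j^{1-1/p}\|u\|_{L^p(I_j;W)}\le CE_j+Ct_j^{s_c}\bar\epsilon_j^{1+1/\beta}.
\]
By \eqref{eps} the right side belongs to $\ell^p_s$; for $s\ge1/2$ its last term is at most $Ct_j(1+j)^{1+1/\beta}$. This proves (iv) and completes the proof of Theorem \ref{t:main}.

\section{Proofs of Theorem \ref{t:L2} and the corollaries}\label{s:cons}
\begin{proof}[Proof of Theorem \ref{t:L2}]
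By Proposition \ref{p:class}(ii), Theorem \ref{t:main}, and \eqref{Lq}, there is a solution $u\in H^1(0,T_*;H)\cap L^q(0,T_*;V)$ with $T_*=t_{j_0}$. For any $T_0\in[0,T_*]$, apply Lemma \ref{l:trace} with $(s,p)=(1/2,2)$ and $j_1=j_0+1$. Take the plus sign if $T_0\le T_*/2$ and the minus sign otherwise. The resulting bounds do not depend on $T_0$, so Lemma \ref{l:seq}(ii) gives $\sup_{T_0}\Phi(u(T_0))<\infty$. Hence $u\in L^\infty(0,T_*;V)$. Uniqueness follows from Lemma \ref{l:stab}, and the last assertion from Lemma \ref{l:KL}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:flow}]
Take $V=H$, $a=(\cdot,\cdot)$, $\varphi=\Psi$, and $N(v)=-v$, so that $\cA=\partial\Psi$. Then (N) holds for every $\beta\in(0,1)$, and we choose $\beta$ so close to $1$ that $p\ge p_c$ and $s\ge s_c$. The last condition in \eqref{class} is automatic. For $\xi\in\partial\Psi(v)$ we have $|x-(I+t\partial\Psi)^{-1}x|\le2|x-v|+t|\xi|$. In the other direction one can take $v_j=(I+t_j\partial\Psi)^{-1}x$. Hence $\cD_{s,p}=\cB_{s,p}(\Psi)$. By the monotonicity of $\partial\Psi$, solutions stay bounded in $V=H$. Theorem \ref{t:main}(i) and (iii) give the result.
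\end{proof}

\begin{proof}[Proof of Corollary \ref{c:kas}]
The solution belongs to $L^\infty(0,T_*;V)\cap L^2(0,T_*;W)$. By (H4), it is the unique solution of the gradient flow of $\Phi$ in $H$ with force $g:=f-B(u,u)$, where $|B(u,u)|\le C\|u\|_W^{1-\gamma}$. If $u\in W^{1,p}(H)\cap L^p(W)$, then $g\in L^p(H)$, and Corollary \ref{c:flow} gives $u^0\in\cB_{1-1/p,p}$.

Conversely, let $u^0\in\cB_{1-1/p,p}$, and suppose that $u\in L^r(W)$ for some $r\in[2,p]$. Then $g\in L^{\tilde r}(H)$ with $\tilde r:=\min\{p,r/(1-\gamma)\}$, and $u^0\in\cB_{1-1/\tilde r,\tilde r}$. Corollary \ref{c:flow} gives $u'\in L^{\tilde r}(H)$, and (H5) gives $u\in L^{\tilde r}(W)$. Starting from $r=2$, we reach $p$ in finitely many steps.
\end{proof}

\section{Proof of Theorem \ref{t:sharp}}\label{s:sharp}
\subsection{The thresholds $s_c$ and $p_c$}
Let $H=\ell^2$, $\lambda_n=2^n$ for $n\ge1$, $A=\operatorname{diag}(\lambda_n)$, $V=D(A^{1/2})$, $W=D(A)$, and $\varphi=0$. Define $B(u,v)_n:=-\lambda_n^{1+s_c}u_nv_n$. We have
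\[
\lambda_n^{s_c}|w_n|\le|w|^\beta\|w\|^{1-\beta},\qquad\lambda_n^{1/2+s_c}|v_n|\le\|v\|^\beta\|v\|_W^{1-\beta}.
\]
These give \eqref{B}, (H1), (H3), and (H4). Each $B(u,\cdot):V\to V'$ is compact, which gives (H2), and (H5) is clear. For a solution of \eqref{VI}, the functions $y_n:=\lambda_n^{s_c}u_n$ satisfy
\[
y_n'=\lambda_n(y_n^2-y_n)+\lambda_n^{s_c}f_n .
\]
If $f_n\ge0$ and $y_n(T_0)\ge2$, then $y_n$ blows up no later than $T_0+\lambda_n^{-1}\log2$.

(i) Take $f=0$ and $u^0_n=2\lambda_n^{-s_c}$. The blow-up times tend to zero, so there is no solution. Let $v_j$ be the truncation of $u^0$ to the modes with $\lambda_n\le2^j/j$, and let $\xi_j=Av_j+B(v_j,v_j)$. Summing geometric series gives $k_j\le C(jt_j)^{s_c}$ and $t_j^{\beta/2}\|v_j\|\le Cj^{-\beta/2}$. Hence $u^0\in\cD_{s,p}$ for all $s<s_c$.

(ii) Take $u^0=0$. Let $f_n=4\lambda_n^{1-s_c}$ on $(1/n,1/n+1/\lambda_n)$ and $f_n=0$ elsewhere. The norm of $f$ in $L^p_s$ is at most $C\sum_nn\lambda_n^{1/p_c-1/p}$, which is finite for $p<p_c$. On the $n$-th interval $y_n'\ge\lambda_n(4-y_n)$, so $y_n$ reaches at least $4(1-e^{-1})>2$. It therefore blows up before the time $1/n+2/\lambda_n$, which tends to zero.

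\subsection{Failure under \textup{(H1)--(H4)} alone}
The mechanism is the unboundedness of triangular truncation, as in McIntosh's counterexample to the square root problem for forms \cite{McI72}. For $j\ge1$ put $n_j:=2^{j^3}$ and $\Lambda_j:=\operatorname{diag}(2^{j+k})_{k=1}^{n_j}$. Let $S_j$ be the $n_j\times n_j$ matrix with entries $1/(k-i)$ in position $(k,i)$, $k\ne i$, and zero diagonal. By Hilbert's inequality its norm is at most $\pi$.

Let $H$ be the orthogonal sum of the blocks $\mathbb R\times\mathbb R^{n_j}\times\mathbb R^{n_j}$. We write $u_j=(u_j^c,u_j^x,u_j^y)$ for the components of $u$. Let $A$ act on the $j$-th block as $(2^j,\Lambda_j,\Lambda_j)$, and let $V=D(A^{1/2})$, which is compactly embedded in $H$. Define
\begin{gather*}
c_j(u):=2^{j/2}u_j^c,\qquad\kappa_j(u,w):=(S_j\Lambda_j^{1/2}u_j^x)\cdot(\Lambda_j^{1/2}w_j^y),\\
\dl B(u,v),w\dr:=\sum_j\big(c_j(w)\kappa_j(u,v)-c_j(v)\kappa_j(u,w)\big).
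\end{gather*}
The $j$-th term is at most $2\pi\|u_j\|\|v_j\|\|w_j\|$ in absolute value. Thus $B$ is bounded, and $B(u,\cdot)$ is a norm limit of operators of finite rank, which gives (H2). Clearly $\dl B(u,v),v\dr=0$, which gives (H1). The blocks are finite-dimensional, so $|B(u,v)_j|\le C_j\|u_j\|\|v_j\|$ for some $C_j\ge j$. Define $W$ by $\|v\|_W^2:=\sum_jC_j^4\|v_j\|^2$. Then $W$ is densely and compactly embedded in $V$, and (H3) and (H4) hold with $\gamma=1/2$.

Let $\varphi$ be the indicator function of the closed affine set $\{u\in V\mid c_j(u)=1/j\text{ for all }j\}$. Define $u^0\in D(\varphi)$ by
\[
c_j(u^0)=1/j,\qquad\Lambda_j^{1/2}(u^0)_j^x=\alpha_j(1,\dots,1),\qquad(u^0)_j^y=0,\qquad\alpha_j:=j^{-1}n_j^{-1/2}.
\]
Suppose that $u\in H^1(0,T_*;H)$ solves \eqref{VI} with $f=0$, and let $2^{-j}\le T_*$. Then $x:=u_j^x$ and $y:=u_j^y$ satisfy
\[
x'+\Lambda_jx=0,\qquad y'+\Lambda_jy=j^{-1}\Lambda_j^{1/2}S_j\Lambda_j^{1/2}x .
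\]
With $\lambda_k=2^{j+k}$, Duhamel's formula gives
\[
\lambda_k^{1/2}y_k(1/\lambda_k)=\frac{\alpha_j}j\sum_{i\ne k}\frac1{k-i}\int_0^1e^{r-1-2^{i-k}r}\,dr\ge\frac{\alpha_j}j\big(e^{-1}\log k-1\big).
\]
Here we used that the integral is at least $e^{-1}$ for $i<k$ and at most $2^{k-i}$ for $i>k$. Since $y_k(0)=0$, we have $\int_0^{1/\lambda_k}|y_k'|^2\ge\lambda_ky_k(1/\lambda_k)^2$. Summing over $k$, we obtain for large $j$
\[
\int_0^{T_*}|u'|^2\,dt\ge c\,j^{-2}\alpha_j^2\,n_j(\log n_j)^2\ge c'j^2,
\]
with $c,c'>0$ independent of $j$. This is a contradiction, and (iii) is proved.

\end{document}
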